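\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\core}{\mathrm{core}}
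\newcommand{\ev}{\bar0}
\newcommand{\od}{\bar1}

\title[A converse to DS reduction]
{A converse to Duflo--Serganova reduction\\ for vertex superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Duflo--Serganova reduction of a vertex superalgebra preserves its
supercharacter, and in fact its partition function in every genus.
We prove a converse. Two simple self-dual vertex operator superalgebras
have the same central charge and the same partition functions in all
genera if and only if, up to any given conformal weight, they become
isomorphic after finitely many Duflo--Serganova reductions and
degenerations. Each equivalence class has a canonical smallest member.
The proof rests on a theorem in the invariant theory of orthosymplectic
supergroups, which also shows that two finite systems of tensors have
the same complete contractions exactly when a chain of
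Duflo--Serganova reductions joins them. As applications, we extend the
Adamovi\'c--Milas identity to all genera and obtain fibre functors for
semisimplifications of representation categories of supergroups.
\end{abstract}
\maketitle

\section{Introduction and main results}
The Duflo--Serganova functor \cite{DS} replaces a module over a Lie
superalgebra by the cohomology of an odd square-zero element.
It is a tensor functor, so it preserves superdimensions.
Gorelik and Serganova \cite{GS} applied it to vertex superalgebras,
where it produces identities between supercharacters.
Recently Arakawa, Dai and Song proved a cancellation theorem for chiral
differential operators on invariant rings. They deduced an isomorphism
of conformal vertex algebras
\begin{equation}\label{eq:ADS}
\DS_x\bigl(L_{-2n}(\osp_{2m+4n+4|2m})\bigr)\cong L_{-2n}(\so_{4n+4})
\qquad(n\geq1,\ m\geq0),
\end{equation}
where $x$ is a square-zero odd element of rank $m$
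\cite[Corollary 1.2]{ADS}. For $n=1$ this explains a supercharacter
identity conjectured by Adamovi\'c and Milas \cite{AM}.

We ask to what extent all such coincidences arise in this way.
The supercharacter alone is too weak an invariant for this question.
For example, the lattice vertex algebras of $E_8^2$ and $D_{16}^+$ have
the same character but different partition functions in higher genus
\cite{GV}, and DS reduction preserves the partition function in every
genus. The right question is therefore the super version of the problem
of Friedan and Shenker \cite{FS}: when do two vertex superalgebras have
the same partition functions in all genera? We answer it with no
assumption of unitarity, rationality or finite generation.

Throughout, a \emph{vertex operator superalgebra} (VOSA) is a complex
conformal vertex superalgebra with
\[
V=\bigoplus_{n\in\frac12\mathbb Z_{\geq0}}V_n,\qquad
\dim V_n<\infty,\qquad V_0=\C\vac,\qquad L_1V_1=0.
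\]
Parity and weight are independent. Isomorphisms preserve the conformal
vector $\omega$, and derivations annihilate it.
A VOSA has a unique invariant bilinear form with $(\vac,\vac)=1$, and
its radical is the maximal ideal \cite{Li}; see \cite[Section 2.1]{BG}
for the super conventions. Thus a simple VOSA is self-dual.
For simple $V$, let $\gamma_n=\sum_su_s\otimes u^s\in V_n\otimes V_n$ be
determined by $\sum_su_s(u^s,v)=v$ for $v\in V_n$, and put
$Y(a\otimes b;w,z)=Y(a,w)Y(b,z)$. The genus $g$ partition function in
Schottky coordinates \cite{CC,TW} is the formal series
\begin{equation}\label{eq:Z}
Z_g(V)=\sum_{n_1,\dots,n_g}
\bigl(\vac,Y(\gamma_{n_1};w_1,z_1)\cdots Y(\gamma_{n_g};w_g,z_g)\vac\bigr)\,
q_1^{n_1}\cdots q_g^{n_g},
\end{equation}
whose coefficients are rational functions. The series $Z_1$ carries the
same information as $\str_Vq^{L_0}$.
Write $V\sim V'$ if the central charges agree and $Z_g(V)=Z_g(V')$ for
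all $g$. For an integer $N\geq2$, write $V\sim_NV'$ if the central
charges agree and, for all $g$, so do the terms of \eqref{eq:Z} with
$n_1,\dots,n_g\leq N$.

There are two operations on a simple VOSA that preserve these data.
An odd derivation $x$ is \emph{homological} if $x^2$ is diagonalizable.
Its \emph{DS reduction} $\DS_xV$ is the cohomology of $x$ on $\ker x^2$,
as in \cite{GHSS}. For $x=j_{(0)}$ with $j\in V_1$ odd and $j_{(0)}j=0$,
this is the reduction used in \cite{GS,ADS}.

For the second operation, let $(F_a)_{a\in\mathbb R}$ be an increasing
filtration of $V$, compatible with weight and parity, with
$\vac,\omega\in F_0$ and $(F_a)_{(k)}F_b\subset F_{a+b}$ for all $k$.
Call it \emph{self-dual in weight $n$} if
$F_a\cap V_n=\bigoplus_{b\leq a}V_n^b$ for a grading of the superspace
$V_n$ such that $(V_n^a,V_n^b)=0$ unless $a+b=0$.
If this holds in every weight, we call $\gr_FV=\bigoplus_aF_a/F_{<a}$ a
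\emph{degeneration} of $V$.

Let $V^{[N]}$ be the simple quotient of the subalgebra generated by
$V_{\leq N}=\bigoplus_{n\leq N}V_n$. For simple $V$, it has the same
weight spaces as $V$ up to weight $N$, and $V^{[N]}\sim_NV$.
An \emph{$N$-reduction} of $V$ is the result of finitely many steps
\[
V\longmapsto(\DS_xV)^{[N]},\qquad V\longmapsto(\gr_FV)^{[N]},
\]
where $x$ is homological and $F$ is self-dual in weights $\leq N$.

\begin{theorem}[Converse to DS reduction]\label{thm:converse}
Let $V,V'$ be simple VOSAs generated in weights $\leq N$.
Then $V\sim_NV'$ if and only if $V$ and $V'$ have isomorphic
$N$-reductions.
Consequently, arbitrary simple VOSAs satisfy $V\sim V'$ if and only if
$V^{[N]}$ and $V'^{[N]}$ have isomorphic $N$-reductions for every $N$.
\end{theorem}

Neither operation can be left out. The second step keeps the dimensions
in weights $\leq N$, whereas a $\beta\gamma$--$bc$ system with equal
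ranks has DS reduction $\C$. On the other hand, consider the Lie algebra
with $[e_i,e_j]=\sum_k\epsilon_{ijk}f_k$ and $f_k$ central,
$1\leq i,j,k\leq3$, with its hyperbolic form $(e_i,f_j)=\delta_{ij}$.
Its affine vertex algebra has no odd derivations, but it degenerates to
a Heisenberg algebra, with $\deg e_i=1$ and $\deg f_i=-1$.

As $N$ grows, the reductions converge to a single algebra.
By the \emph{truncation at weight $n\geq2$} we mean $V_{\leq n}$ with its form,
the vectors $\vac,\omega$, and all products with values in $V_{\leq n}$.

\begin{theorem}[The core]\label{thm:core}
To every simple VOSA $V$ one can attach a simple VOSA
$V^\core\sim V$ with the following properties.
\begin{enumerate}
\item $V\sim V'$ if and only if $V^\core\cong V'^{\,\core}$.
\item For every $n$ one has $\dim V_n=\dim V^\core_n+(r_n|r_n)$ with
$r_n\geq0$. For $n\geq2$ and all sufficiently large $N$, the truncation of
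$V^\core$ at weight $n$ is that of an $N$-reduction of $V^{[N]}$.
\item If $V$ is finitely generated, then $V\cong V^\core$ if and only
if $V$ has no nonzero homological derivation and every degeneration of
$V$ is isomorphic to $V$.
\end{enumerate}
\end{theorem}

In particular, finitely generated algebras on which both operations are
trivial are distinguished from one another by their central charges and
partition functions. For the family \eqref{eq:ADS} we obtain the
following statement, whose case $n=g=1$ is the Adamovi\'c--Milas
identity.

\begin{corollary}\label{cor:AM}
For $n\geq1$ and $m\geq0$, the core of $L_{-2n}(\osp_{2m+4n+4|2m})$ is
$L_{-2n}(\so_{4n+4})$. Hence, for every $g$,
\[
Z_g\bigl(L_{-2n}(\osp_{2m+4n+4|2m})\bigr)
=Z_g\bigl(L_{-2n}(\so_{4n+4})\bigr).
\]
\end{corollary}

These results come from a theorem about arbitrary tensors.
A \emph{tensor system} is a family of finite-dimensional superspaces
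with nondegenerate bilinear forms, together with countably many even
multilinear forms. Both operations make sense for tensor systems;
the definitions are in Section~\ref{sec:systems}.

\begin{theorem}[Reduction of tensor systems]\label{thm:tensors}
Let $E,E'$ be tensor systems of the same type, with finitely many
underlying spaces. All complete contractions of $E$ and $E'$ agree if
and only if $E$ and $E'$ become isomorphic after finitely many DS
reductions and degenerations.
If the number of tensors is also finite, this happens if and only if
$E$ and $E'$ are joined by a finite chain of DS reductions, each taken
in either direction.
\end{theorem}

\begin{corollary}\label{cor:ss}
Let $M$ be a finite-dimensional module over any complex affine algebraic
supergroup. Let $\mathcal C$ be the category of direct summands of
finite direct sums of tensor products of $M$ and $M^*$.
Finitely many DS reductions and degenerations of $M\oplus M^*$ give a
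symmetric tensor functor from $\mathcal C$ to superspaces that
annihilates exactly the negligible morphisms.
It is therefore a fibre functor for the semisimplification of
$\mathcal C$.
\end{corollary}

Earlier work on the Friedan--Shenker problem concerns purely even
algebras. Gaberdiel and Volpato \cite{GV} recover the current algebra of
a meromorphic theory from its partition functions, and Carpi and Codogni
\cite{CC} recover a subalgebra, which they call the partition function
subalgebra. The idea of reading off products of structure constants from
degenerating curves goes back to \cite{FS}.

For finitely many tensors on ordinary vector spaces, equality of
contractions means that orbit closures meet. This is classical invariant
theory; see Cai and Young \cite{CY} for this statement and its history.
It does not apply to superspaces, because equivalent systems may have
different dimensions and the orthosymplectic supergroup is not linearly
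reductive. Contractions of tensors on superspaces include the mixed
partition functions of Regts and Sevenster \cite{RS}. Whistler \cite{Wh}
determined which graph parameters arise in this way, while
Theorem~\ref{thm:tensors} says when two models give the same parameter.

In Corollary~\ref{cor:ss}, the existence of some fibre functor follows
from Deligne's theorem \cite{De}. What is new is that two explicit
operations always reach it. Related constructions were known in special
cases: through DS functors for $GL(m|n)$ \cite{HW}, and through a
filtration for $\mathbb G_a^{1|1}$ \cite{ES}.

The main step of the proof is Proposition~\ref{prop:covariants}.
If the orbit of a tensor system is closed and no DS reduction is
available, then every tensor fixed by its stabilizer is a linear
combination of contractions. We show this by lifting invariants through
the PBW filtration of an induced module.
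Theorem~\ref{thm:converse} proceeds weight by weight, and we do not know
whether the passage to $V^{[N]}$ can be avoided.
Remark~\ref{rem:infinite} shows that the corresponding finiteness
hypothesis in Theorem~\ref{thm:tensors} is necessary.

\section{Tensor systems}\label{sec:systems}
A \emph{type} consists of a countable set $I$, signs $\epsilon_i=\pm1$
for $i\in I$, and a countable family $(X_\alpha)_{\alpha\in A}$ of words
in the alphabet $I$. A tensor system $E$ of this type consists of
finite-dimensional superspaces $E_i$ with even nondegenerate forms
satisfying
\[
(u,v)=\epsilon_i(-1)^{|u||v|}(v,u),
\]
and of even linear forms $t_\alpha\colon E^{X_\alpha}\to\C$.
Here $E^X=E_{i_1}\otimes\cdots\otimes E_{i_r}$ for $X=i_1\cdots i_r$.
Define $\gamma_i\in E_i\otimes E_i$ as in the introduction.
Permutations of tensor factors always follow the sign rule.

A \emph{diagram} $f\colon X\to Y$ is a formal expression built by
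composition and tensor product from the $t_\alpha$, the bilinear forms,
the $\gamma_i$ and permutations. Let $D(X,Y)$ be the span of the
diagrams. Each $f\in D(X,Y)$ has a value $f_E\colon E^X\to E^Y$, which
is an even linear map. The forms and the $\gamma_i$ turn outputs into
inputs and back. The \emph{complete contractions} are the values of
\emph{closed} diagrams, those with $X=Y=\emptyset$.
Write $E\sim E'$ if all complete contractions agree.

An element $f\in D(X,\emptyset)$ is \emph{negligible} if $(fh)_E=0$ for
all $h\in D(\emptyset,X)$. A general $f$ is negligible if it becomes so
when its outputs are turned into inputs. This notion depends only on the
class of $E$. We call $E$ \emph{reduced} if $f_E=0$ for every negligible
$f$.

A \emph{derivation} of $E$ is a family of endomorphisms of the $E_i$
that annihilates the forms and the $t_\alpha$ under the Leibniz rule.
If it is odd with diagonalizable square, it is \emph{homological}.
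In that case the spaces $\DS_xE_i=H(\ker x^2,x)$, with the induced forms
and tensors, make up the \emph{DS reduction} $\DS_xE$.

A \emph{grading} of $E$ is a decomposition
$E_i=\bigoplus_{a\in\mathbb R}E_i^a$ into superspaces with
$(E_i^a,E_i^b)=0$ unless $a+b=0$. We identify it with the operator $\xi$
acting on $E_i^a$ by $a$. It is \emph{admissible} if every $t_\alpha$
vanishes in negative total degree. The \emph{degeneration} $\gr_\xi E$
has the same spaces and forms as $E$, and each $t_\alpha$ is replaced by
its component of degree zero.

\begin{lemma}\label{lem:operations}
Let $E'$ be $\DS_xE$ or $\gr_\xi E$. Then $E'$ is a tensor system with
$E'\sim E$, and $f_E=0$ implies $f_{E'}=0$.
Moreover $\dim E_i=\dim E_i'+(r_i|r_i)$ with $r_i\geq0$, and some $r_i$
is positive if $E'=\DS_xE$ with $x\neq0$.
\end{lemma}
\begin{proof}
The functor $\DS_x$ is symmetric monoidal \cite{GHSS}. Indeed, on the
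product of the $\lambda$ and $-\lambda$ eigenspaces of $x^2$, the
supercommutator of $x\otimes1$ with the total differential is
$2\lambda$. So this product is acyclic for $\lambda\neq0$, and the
K\"unneth formula applies for $\lambda=0$.
Thus the induced forms are nondegenerate and $f_{\DS_xE}=\DS_x(f_E)$.
The superdimension is preserved, and the dimension drops if $x\ne0$.
For an admissible grading, no $f_E$ raises the degree, and
$f_{\gr_\xi E}$ is its degree-preserving part.
\end{proof}

\section{Proof of the reduction theorem}
We shall use twice the following form of the Nullstellensatz.
A nonzero commutative $\C$-algebra of countable dimension has a
homomorphism to $\C$. Hence a countable system of polynomial equations
over $\C$ is solvable if all its finite subsystems are.

The first proposition is a form of the uniqueness of super fibre
functors \cite{De}; for ordinary vector spaces compare the second main
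theorem of \cite{CY}. It allows $I$ to be infinite.

\begin{proposition}\label{prop:unique}
If $E$ and $E'$ are reduced and $E\sim E'$, then $E\cong E'$.
\end{proposition}
\begin{proof}
The space $\bigoplus_X\Hom(E'^X,E^X)$ of all linear maps is a
superalgebra under the tensor product. The elements
\[
\varphi f_{E'}-f_E\,\varphi,\qquad
f\in D(X,Y),\quad\varphi\in\Hom(E'^Y,E^X),
\]
span a two-sided ideal $J$. The quotient $\mathcal A$ is
supercommutative, since permutations are diagrams.

For each $X$, choose $e_a\in D(\emptyset,X)$ and
$e^a\in D(X,\emptyset)$ that give dual bases modulo negligible elements.
These bases are finite because $E^X$ is finite-dimensional. Put
\[
\Phi(\varphi)=\sum_a(e^a)_E\,\varphi\,(e_a)_{E'}\in\C,
\qquad\varphi\in\Hom(E'^X,E^X).
\]
Let $s_b,s^b$ be the bases chosen for $Y$, let $f\in D(X,Y)$, and let
$c_{ba}$ be the common value of $s^bfe_a$ on $E$ and $E'$.
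Modulo negligible elements, $fe_a=\sum_bc_{ba}s_b$ and
$s^bf=\sum_ac_{ba}e^a$. Negligible elements vanish on both systems, so
\[
\Phi(\varphi f_{E'})=\sum_{a,b}c_{ba}(e^a)_E\,\varphi\,(s_b)_{E'}
=\Phi(f_E\,\varphi).
\]
Thus $\Phi(J)=0$ and $\Phi(1)=1$, and therefore $\mathcal A\neq0$.
The odd elements generate a nil ideal, so there is an even homomorphism
$\eta\colon\mathcal A\to\C$.

On $\Hom(E_i',E_i)$ we have $\eta(\varphi)=\str(\varphi g_i)$ for a
unique even map $g_i\colon E_i\to E_i'$. By multiplicativity,
$\eta(\varphi)=\str(\varphi g^X)$ for every $X$, where $g^X$ is the
tensor product of the $g_i$. The relation $\eta(J)=0$ now says that
$f_{E'}g^X=g^Yf_E$ for all $f$. So $g$ preserves the tensors, the forms
and the $\gamma_i$. The last two properties make each $g_i$ injective
and surjective.
\end{proof}

Assume from now on that $I$ is finite.
Let $G=\prod_iOSp(E_i)$, regarded as the Harish-Chandra pair
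$(G_0,\g)$, where $G_0$ is the full group of even isometries.
Let $H=(H_0,\h)$ consist of the automorphism group and the derivation
algebra of $E$. For a finite set $B\subset A$, put
\[
W_B=\bigoplus_{\alpha\in B}(E^{X_\alpha})^*,\qquad
p_B=(t_\alpha)_{\alpha\in B}\in(W_B)_{\ev}.
\]
If $B$ is large enough, the stabilizers of $p_B$ in $G_0$ and $\g$ are
$H_0$ and $\h$. We call $E$ \emph{closed} if the orbit $G_0\,p_B$ is
closed for some such $B$.

Let $S$ be a maximal torus of $H_0$, let $Z$ be its centralizer in
$G_0$, and let $K$ be a maximal compact subgroup of $Z$. Put
$\mathfrak p=\sqrt{-1}\Lie K$ and $\mathfrak s=\mathfrak p\cap\Lie S$.
For $K$-invariant Hermitian products on the $E_i$, the elements of
$\mathfrak p$ are self-adjoint, so they are gradings of $E$.
Adding an element of $\mathfrak s$ does not affect admissibility, since
$S$ fixes the $t_\alpha$.

\begin{lemma}\label{lem:closed}
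If $E$ is not closed, some $\xi\in\mathfrak p\setminus\mathfrak s$ is
admissible. For any such $\xi$, the automorphism group of $\gr_\xi E$
has rank greater than $\dim S$.
\end{lemma}
\begin{proof}
An element $\xi\in\mathfrak p$ is admissible for $t_\alpha$ if and only
if $\|t_\alpha\circ e^{-s\xi}\|\leq\|t_\alpha\|$ for all $s\geq0$.
This is a closed condition on $\xi$.
Let $\Sigma$ be the unit sphere in the orthogonal complement of
$\mathfrak s$ in $\mathfrak p$, and suppose that no point of $\Sigma$ is
admissible. By compactness, none is admissible for $p_B$ when $B$ is
large.

If $Z\,p_B$ were not closed, the Hilbert--Mumford criterion
\cite[Theorem 1.4]{Ke} would give a cocharacter of $Z$, not contained in
$S$, along which $p_B$ has a limit. The corresponding grading is
admissible for $p_B$. The identity component of $Z$ is the product of a
maximal compact subgroup and any parabolic subgroup. We may therefore
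conjugate the grading into $\mathfrak p$ without changing the filtration
that it defines. It stays outside $\mathfrak s$, since $S$ is central in
$Z$. Projecting and rescaling gives a point of $\Sigma$ admissible for
$p_B$, a contradiction.

So $Z\,p_B$ is closed. By Luna's criterion \cite[Section 3]{Lu}, a point
fixed by a reductive subgroup $S$ has closed $G_0$-orbit if and only if
its orbit under the centralizer of $S$ is closed. Hence $E$ is closed.

For the last assertion, $S$ and $\exp(\C\xi)$ commute and preserve
$\gr_\xi E$. The closure of the group that they generate is a torus
strictly containing $S$.
\end{proof}

\begin{proposition}\label{prop:covariants}
Suppose that $E$ is closed and has no nonzero homological derivation.
Then finite-dimensional $H$-modules are semisimple, and every even
$H$-invariant linear form on any $E^X$ is the value of an element of
$D(X,\emptyset)$. In particular, $E$ is reduced.
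\end{proposition}
\begin{proof}
Fix $B$ as in the definition of a closed system, and write $W=W_B$ and
$p=p_B$. The group $H_0$ is reductive by Matsushima's criterion.

Semisimplicity is then \cite[Theorem 1.2]{Sh}; we recall the reason.
Let $y\in\h_{\od}$ be a nonzero vector of $S$-weight $\mu$.
As $[y,y]$ is not semisimple, it is nonzero and $\mu\neq0$, so $2\mu$ is
a root of $\h_{\ev}$. The weight space of $y$ is a line, because a
quadratic form in two variables has a nontrivial zero.
It follows that $\h_{\od}$ is a sum of standard modules of distinct
symplectic factors of $\h_{\ev}$. Thus $\h$ is a product of a reductive
Lie algebra and algebras $\osp_{1|2n}$. The latter have semisimple
representations \cite{DH}, and we may average over the components of
$H_0$.

Let $R=S(W^*)=\mathcal O(W_{\ev})\otimes\bigwedge W_{\od}^*$.
Evaluation at $p$ is an $H$-invariant linear form $e\colon R\to\C$.
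For a finite-dimensional $G_0$-superspace $M$, consider the
finite-dimensional $G$-module $P=U(\g)\otimes_{U(\g_{\ev})}M$.
We claim that
\begin{equation}\label{eq:lift}
\Hom_G(P,R)\longrightarrow\Hom_H(P,\C),\qquad\phi\longmapsto e\circ\phi,
\end{equation}
is surjective. Here all morphisms are even.

Let $P_k$ be spanned by the vectors $y_1\cdots y_j\otimes m$ with
$y_i\in\g_{\od}$ and $j\leq k$, and let $P_{-1}=0$.
By the PBW theorem, $P_k/P_{k-1}\cong\bigwedge^k\g_{\od}\otimes M$.
Suppose that $\ell\in\Hom_H(P,\C)$ vanishes on $P_{k-1}$.
Since $\ell(yu)=0$ for $y\in\h_{\od}$ and $u\in P_{k-1}$, it induces an
$H_0$-invariant form on $\bigwedge^k(\g_{\od}/\h_{\od})\otimes M$.
The map $y\mapsto yp$ embeds $\g_{\od}/\h_{\od}$ in $W_{\od}$, and the
image has an $H_0$-stable complement. So there is an even
$H_0$-equivariant map $\psi\colon M\to\bigwedge^kW_{\od}^*$ with
\[
\ell(y_1\cdots y_k\otimes m)=\psi(m)(y_1p\wedge\cdots\wedge y_kp).
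\]
The rule $gp\mapsto g\psi$ is a $G_0$-equivariant regular map on the
closed orbit $G_0\,p$. Since $G_0$ is reductive, it extends
equivariantly to $W_{\ev}$. We obtain an even $G_0$-map
\[
\phi_0\colon M\longrightarrow
\mathcal O(W_{\ev})\otimes{\textstyle\bigwedge^k}W_{\od}^*\subset R
\]
whose value at $p$ is $\psi$. Let $\phi\colon P\to R$ be the induced
$G$-map.

An element $y\in\g_{\od}$ acts on $R$ as the sum of two derivations.
One raises the exterior degree by one. The other lowers it by one, is
$\mathcal O(W_{\ev})$-linear, and at the point $p$ is contraction with
$yp$ up to sign. Hence $e\circ\phi$ vanishes on $P_{k-1}$, and it agrees
with $\ell$ on $P_k$ up to a sign depending only on $k$.
So one of the forms $\ell\pm e\circ\phi$ vanishes on $P_k$, and it is
again $H$-invariant. Induction on $k$ proves that \eqref{eq:lift} is
surjective.

Now let $\ell\in\Hom_H(E^X,\C)$, and put
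$Q=U(\g)\otimes_{U(\g_{\ev})}\C$. Coevaluation and the tensor identity
give an embedding of $G$-modules
\[
E^X\hookrightarrow Q\otimes Q^*\otimes E^X\cong
U(\g)\otimes_{U(\g_{\ev})}(Q^*\otimes E^X).
\]
By semisimplicity, $\ell$ extends to an $H$-invariant form on the
right-hand side. By \eqref{eq:lift}, it follows that $\ell=e\circ\phi$
for a $G$-map $\phi\colon E^X\to R$.
The component of $\phi$ of degree $d$ is a $G$-invariant form on
$E^X\otimes W^{\otimes d}$, and $W$ is a direct sum of tensor products
of the $E_i$.

The first fundamental theorem for $OSp$ \cite{LZ,DLZ} states that the
invariant multilinear forms on its natural module are spanned by the
products of the bilinear form over perfect matchings. Apply it to each
factor of $G$, reversing parity if $\epsilon_i=-1$. Evaluating on
$p^{\otimes d}$ then expresses $\ell$ as a linear combination of
diagrams.

Thus diagrams span both $\Hom_H(E^X,\C)$ and $\Hom_H(\C,E^X)$.
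By semisimplicity these two spaces are in perfect duality, so $E$ is
reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensors}]
Both ``if'' statements follow from Lemma~\ref{lem:operations}.
Starting from $E$, apply a DS reduction whenever a nonzero homological
derivation exists. If there is none and the system is not closed,
degenerate it by Lemma~\ref{lem:closed}.
The first step lowers the total dimension. The second keeps the spaces
and raises the rank of $H_0$, which is bounded by the rank of $G_0$.
So the process stops, and by Proposition~\ref{prop:covariants} it stops
at a reduced system. Do the same for $E'$.
If $E\sim E'$, the two results are isomorphic by
Proposition~\ref{prop:unique}.

Suppose now that $A$ is finite. If $G_0\,p_A$ is not closed, the
Hilbert--Mumford criterion gives an admissible integer grading whose
degeneration has an orbit of smaller dimension. So integer gradings
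suffice in the process above. It remains to show that $E$ and
$\gr_\xi E$ are then DS reductions of a single system.

Let $T$ have even basis vectors $a,b$ and an odd basis vector $u$.
Define odd operators $x,y$ on $T$ and an even linear form $\theta$ by
\[
xb=ya=u,\qquad xa=yb=xu=yu=0,\qquad\theta(a)=1,\quad\theta(b)=0.
\]
Then $x^2=y^2=0$ and $\theta x=\theta y=0$. Also $\DS_xT=\C a$ and
$\DS_yT=\C b$, so $\theta$ induces $1$ on the first line and $0$ on the
second. Put $T_j=T^{\otimes j}$ and $T_{-j}=(T^*)^{\otimes j}$ for
$j\geq0$, and set
\[
\widetilde E_i=\bigoplus_jE_i^j\otimes T_j,
\]
with the product of the form on $E_i$ and the pairing of $T_j$ with
$T_{-j}$. For $j_1+\dots+j_r\geq0$, choose a linear form on
$T_{j_1}\otimes\dots\otimes T_{j_r}$ that pairs each factor $T^*$ with a
factor $T$ and applies $\theta$ to the remaining factors.
Tensor the component of $t_\alpha$ of degree $(j_1,\dots,j_r)$ with this
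form. By admissibility these are all the nonzero components.

This defines a system $\widetilde E$ with square-zero derivations $x$
and $y$. Under $\DS_x$ every chosen form becomes $1$. Under $\DS_y$ it
becomes $1$ if $j_1+\dots+j_r=0$ and $0$ otherwise. Hence
$\DS_x\widetilde E\cong E$ and $\DS_y\widetilde E\cong\gr_\xi E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ss}]
Take the single space $M\oplus M^*$ with its hyperbolic form, and a
basis of the even invariant multilinear forms as the $t_\alpha$.
The values of $D(X,Y)$ are then all the even module maps between tensor
powers. Both operations preserve relations among diagrams, by
Lemma~\ref{lem:operations}. So each system in the process above defines
a symmetric tensor functor on $\mathcal C$.
The last system is reduced, so its functor kills the negligible
morphisms. It kills no others, because it preserves traces.
\end{proof}

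\begin{remark}\label{rem:infinite}
Theorem~\ref{thm:tensors} fails for infinite $I$.
Take $E_n=\C^{2|2}$ for $n\geq1$, with parity operator $\pi_n$, and let
$t_n$ be the quartic form corresponding to
$\pi_n\otimes\mathrm{id}_{E_{n+1}}$.
There is no nonzero odd derivation. The $t_n$ are fixed by all even
isometries, so every degeneration is trivial.
Nevertheless $E$ is equivalent to the zero system: in a nonempty closed
diagram, a loop with the largest index contributes
$\str\mathrm{id}=0$.
\end{remark}

\section{The tensor system of a vertex superalgebra}
Let $V$ be a simple VOSA. Its form satisfies
$(u,v)=(-1)^{2n+|u||v|}(v,u)$ on $V_n$ and $(L_ku,v)=(u,L_{-k}v)$.
For $a\in V_h$, invariance reads
\begin{equation}\label{eq:adjoint}
(a_{(k)}u,v)=(-1)^{|a||u|}e^{\pi\sqrt{-1}\,h}\sum_{j\geq0}\frac1{j!}
\bigl(u,(L_1^ja)_{(2h-j-k-2)}v\bigr).
\end{equation}
In this section $N$ is an integer $\geq2$ or $\infty$, and
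$\sim_\infty$ means $\sim$.
Let $E_N(V)$ be the tensor system with spaces $V_n$ for $n\leq N$, whose
tensors are $(\omega,\,\cdot\,)$ and all the forms
\begin{equation}\label{eq:monomial}
a^1\otimes\dots\otimes a^r\longmapsto
\bigl(\vac,a^1_{(k_1)}\cdots a^r_{(k_r)}\vac\bigr).
\end{equation}
Its type does not depend on $V$, and $E_N(V)=E_N(V^{[N]})$.

By an \emph{iterated product} we mean an expression in the operations
$a_{(k)}b$ that uses each of its arguments once, together with copies of
$\omega$ and $\vac$. This includes $L_{-1}=\omega_{(0)}$ and
$L_1=\omega_{(2)}$. A linear combination is \emph{universal} if its
coefficients do not depend on $V$; arguments may be permuted with the
sign rule. A multilinear form is \emph{elementary} if it is a universal
combination of forms $(\vac,w)$, with $w$ an iterated product.

By the Borcherds identity, an iterated product is a universal
combination of \emph{monomials} $b^1_{(k_1)}\cdots b^s_{(k_s)}\vac$ in
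its arguments and $\omega$. The sums are finite because weights are
nonnegative. Hence every elementary form on weights $\leq N$ is a linear
combination of diagrams of $E_N(V)$, the same one for all $V$.
By \eqref{eq:adjoint}, the pairing of two iterated products is
elementary. In particular, the bilinear forms and all the tensors of
$E_N(V)$ are elementary.

\begin{lemma}\label{lem:partition}
For simple VOSAs, $V\sim_NV'$ if and only if $E_N(V)\sim E_N(V')$.
\end{lemma}
\begin{proof}
The central charge $c=2(\omega,\omega)$ and the Laurent coefficients of
the relevant terms of \eqref{eq:Z} are complete contractions.
This proves one direction.

For the other, we first show that joining two elementary forms along one
$\gamma_n$ gives an elementary form. Let $u\in V_n$ be the argument of
the first form that is to be joined, and let $a$ stand for its other
arguments. By skew-symmetry, an iterated product involving $u$ is a
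universal combination of vectors $b^1_{(k_1)}\cdots b^s_{(k_s)}u$, where
the $b^i$ are iterated products of $a$. By \eqref{eq:adjoint}, the first
form is therefore $(w(a),u)$, where $w(a)\in V_n$ is a universal
combination of iterated products. Joining it to the second form
substitutes $w(a)$ for one argument, and the result is elementary.

A closed diagram is a graph with elementary forms at the vertices and
tensors $\gamma_n$ on the edges. Its value is the product of the values
of its components. Contracting a spanning tree of a component leaves one
elementary form, evaluated on
$\gamma_{n_1}\otimes\dots\otimes\gamma_{n_g}$ with all $n_j\leq N$.
So the value of a component is a universal combination of Laurent
coefficients, in the various orderings of the variables, of the rational
functions
\[
\mathcal F_{m,\mathbf n}=\Bigl(\vac,\,Y(\omega,x_1)\cdots Y(\omega,x_m)
\prod_{j=1}^gY(\gamma_{n_j};w_j,z_j)\vac\Bigr).
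\]

It remains to see that these functions agree for $V$ and $V'$ when
$V\sim_NV'$. We use a Ward recursion of the kind studied in \cite{TW},
by induction on $m$ and then on $n_1+\dots+n_g$.
The case $m=0$ is the hypothesis.
For $m>0$, the function $\mathcal F_{m,\mathbf n}$ vanishes at
$x_1=\infty$, so it is determined by its polar parts in $x_1$.
Those at the other points $x_i$ are given by $c$ and by functions with
smaller $m$.

At $w_j$, the coefficient of $(x_1-w_j)^{-k-2}$ is obtained by deleting
$Y(\omega,x_1)$ and applying $L_k\otimes1$ to $\gamma_{n_j}$.
For $k=-1$ and $k=0$ this gives
$\partial_{w_j}\mathcal F_{m-1,\mathbf n}$ and
$n_j\mathcal F_{m-1,\mathbf n}$. For $k\geq1$, adjointness gives
\[
(L_k\otimes1)\gamma_n=(1\otimes L_{-k})\gamma_{n-k},
\]
where $\gamma_{n-k}=0$ if $n<k$. The required coefficient is therefore
that of $(x_1-z_j)^{k-2}$ in the function with $n_j$ replaced by
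$n_j-k$. It is known by induction. The pole at $z_j$ is treated in the
same way, using $(1\otimes L_k)\gamma_n=(L_{-k}\otimes1)\gamma_{n-k}$.
\end{proof}

\begin{lemma}\label{lem:dictionary}
Let $V,V'$ be simple VOSAs generated in weights $\leq N$.
\begin{enumerate}
\item Restriction identifies the isomorphisms $V\to V'$ with the
isomorphisms $E_N(V)\to E_N(V')$, and the derivations of $V$ with those
of $E_N(V)$. Homological derivations correspond, $\DS_xV$ is a simple
VOSA, and $E_N(\DS_xV)=\DS_xE_N(V)$.
\item A filtration $F$ of $V$ that is self-dual in weights $\leq N$
gives an admissible grading $\xi$ of $E_N(V)$, and every admissible
grading arises in this way. One has
$E_N\bigl((\gr_FV)^{[N]}\bigr)\cong\gr_\xi E_N(V)$.
For $N=\infty$, the VOSA $\gr_FV$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Isomorphisms of VOSAs preserve elementary forms, and derivations
annihilate them. So both restrict to $E_N(V)$.
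Conversely, $V$ is spanned by monomials in $V_{\leq N}$. A linear
combination of monomials is zero if and only if it pairs to zero with
every monomial, and these pairings are diagrams.
Hence an isomorphism of tensor systems, applied to each factor of a
monomial, gives a well-defined bijection $V\to V'$. It preserves $\vac$
and $\omega$ and intertwines the modes of the generators, so it is an
isomorphism of VOSAs.

Similarly, apply a derivation $x$ of $E_N(V)$ to formal monomials by the
Leibniz rule. It is skew-adjoint for their pairing, so it descends to
$V$. It satisfies $[x,a_{(k)}]=(xa)_{(k)}$ for the generators, and hence
for all $a$. If $x^2$ is diagonalizable on $V_{\leq N}$, monomials in
its eigenvectors span $V$, so $x$ is homological on $V$.
The products, the conformal vector and the form pass to $\DS_xV$.
The form stays nondegenerate by Lemma~\ref{lem:operations}.

(2) Given $F$, we have $F_a\cap V_0=0$ for $a<0$. So all elementary
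forms vanish in negative total degree, and a grading that splits $F$ as
in the definition is admissible.

Conversely, given $\xi$, let $F_a$ be spanned by the monomials in
$\xi$-homogeneous elements of $V_{\leq N}$ of total degree $\leq a$.
The Borcherds identity gives $(F_a)_{(k)}F_b\subset F_{a+b}$.
Diagrams do not raise the degree. Therefore a monomial of degree
$\leq a$ and weight $n\leq N$ is orthogonal to $V_n^b$ for $b<-a$, and
so $F_a\cap V_n=\bigoplus_{b\leq a}V_n^b$. For the same reason
$\omega\in F_0$.

In either case $\gr_FV$ is a VOSA, and its weight spaces up to $N$ are
identified with those of $V$. On these spaces its elementary forms are
the degree zero components of those of $V$. In particular its bilinear
form is nondegenerate there, which proves the remaining assertions.
\end{proof}

Taking $N=\infty$ in the two lemmas and using
Lemma~\ref{lem:operations}, we obtain
\begin{equation}\label{eq:invariance}
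\DS_xV\sim V\sim\gr_FV
\end{equation}
for every DS reduction and every degeneration of a simple VOSA.

\section{Reductions and cores}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{lem:dictionary}, the steps of an $N$-reduction of $V$
induce DS reductions and degenerations of $E_N(V)$, and every such
operation is induced by a step. Moreover, simple VOSAs generated in
weights $\leq N$ are isomorphic if and only if their systems $E_N$ are.
Since $E_N(V)$ has finitely many spaces, the first assertion follows
from Lemma~\ref{lem:partition} and Theorem~\ref{thm:tensors}.
The second follows because $V\sim V'$ if and only if
$V^{[N]}\sim_NV'^{[N]}$ for every $N$.
\end{proof}

We call a simple VOSA $U$ a \emph{core} if $E_\infty(U)$ is reduced.
By Proposition~\ref{prop:unique} and the lemmas of Section~4, equivalent
cores are isomorphic.

\begin{lemma}\label{lem:criterion}
Let $V$ be a simple VOSA generated in weights $\leq N<\infty$.
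If $V$ has no nonzero homological derivation and $E_N(V)$ is closed,
then $V$ is a core.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dictionary}, the stabilizer $H$ of $E_N(V)$ acts on
$V$, and all diagrams of $E_\infty(V)$ are $H$-equivariant.
Every $V_n$ is spanned by monomials in $V_{\leq N}$. So any tensor
product $M$ of weight spaces is the image, under diagrams, of a finite
direct sum of tensor products of spaces of weight $\leq N$.
By Proposition~\ref{prop:covariants}, the even invariant vectors of $M$
lift to this sum, and the lifts are combinations of diagrams.
Thus diagrams span $\Hom_H(\C,M)$, and hence also $\Hom_H(M,\C)$.
These spaces are in perfect duality by semisimplicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
\emph{Existence.}
By the proofs of Theorems~\ref{thm:tensors} and~\ref{thm:converse},
there is for each $N$ an $N$-reduction $U^N$ of $V^{[N]}$ such that
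$E_N(U^N)$ is reduced. For $n\leq N$, the dimension of $U^N_n$ is
$\dim V_n-(r|r)$ for some $r\geq0$.
Any infinite sequence of integers $N$ therefore has a subsequence along
which every $\dim U_n^N$ is eventually constant.
Fix superspaces $U_n$ of the limiting dimensions, with nondegenerate
forms of the appropriate symmetry and a vector $\vac\in U_0$ of norm
one. Such a form is unique up to isometry.

Take as unknowns the coordinates of $\omega\in U_2$ and the structure
constants of even products $U_m\otimes U_n\to U_{m+n-k-1}$.
Impose the following conditions on $U=\bigoplus_nU_n$:
\begin{itemize}
\item $U$ is a VOSA with the given grading, vacuum and invariant form;
\item every closed diagram has the same value on $E_\infty(U)$ as on
$E_\infty(V)$;
\item every element that is negligible for $E_\infty(V)$ vanishes on
$E_\infty(U)$.
\end{itemize}
These amount to countably many polynomial equations.
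Any finite set of them is satisfied by $U^N$ for large $N$ in the
subsequence. For the last condition, note that a negligible element
involving only weights $\leq N$ is negligible for
$E_N(V)\sim E_N(U^N)$, and so vanishes on $U^N$.
The Nullstellensatz gives a solution, which is a core equivalent to $V$.
We call it $V^\core$. It is unique up to isomorphism, which proves (1).
The dimension formula in (2) holds by construction.

\emph{Convergence.}
Suppose that for some $n$ and infinitely many $N$, the truncations of
$U^N$ and $V^\core$ at weight $n$ are not isomorphic.
Run the construction along these $N$. By uniqueness of the core, the
limiting dimensions are those of $V^\core$.
The truncations isomorphic to that of $V^\core$ form an orbit of an
algebraic group, so its complement is constructible.
After passing to a subsequence, the truncations of the $U^N$ all lie in
one set $\{f_1=\dots=f_s=0,\ f\neq0\}$ that misses this orbit.
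Add the equations $f_j=0$ and $yf=1$, with a new unknown $y$.
A solution is a core equivalent to $V$ but not isomorphic to $V^\core$,
a contradiction. This proves (2).

\emph{The criterion} (3).
Suppose first that $V$ is a core. By \eqref{eq:invariance}, it is the
core of any $\DS_xV$. So the weight spaces of $\DS_xV$ are at least as
large as those of $V$, and $x=0$.
By Lemma~\ref{lem:operations}, a degeneration of $V$ is again a core
equivalent to $V$, so it is isomorphic to $V$.

Conversely, let $V$ be generated in weights $\leq N_0$, with $N_0\geq2$,
and assume the two conditions in (3).
By Lemma~\ref{lem:criterion}, it is enough to show that $E_N(V)$ is
closed for some $N\geq N_0$. Suppose that this fails.
The systems $E_N(V)$ with $N\geq N_0$ all have the same automorphism
group. Fix a maximal torus $S$ of it, and choose the compact subgroup
and the Hermitian product of Lemma~\ref{lem:closed} once for each $V_n$.
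That lemma gives an admissible self-adjoint grading
$\xi^N\notin\mathfrak s$ of $E_N(V)$ commuting with $S$.

Subtracting an element of $\mathfrak s$, we may assume that the
restriction of $\xi^N$ to $V_{\leq N_0}$ is orthogonal to
$\mathfrak s$. This restriction is nonzero. Otherwise all monomials in
$V_{\leq N_0}$ would lie in the part $F_0$ of the associated filtration.
Then $\xi^N$ would have no positive eigenvalue, and it would vanish,
because the spectrum of a grading is symmetric about zero.
Normalize the restriction to have norm one.

For fixed $n$, the space $V_n$ is spanned by monomials of bounded length
in $V_{\leq N_0}$. So the eigenvalues of $\xi^N$ on $V_n$ are bounded
above independently of $N$, and by symmetry they are bounded below.
A subsequence therefore converges in every weight to a grading $\xi$.
It is admissible for $E_\infty(V)$, because admissibility is a closed
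condition. It commutes with $S$, and its restriction to $V_{\leq N_0}$
is not in $\mathfrak s$.
By Lemma~\ref{lem:dictionary}, $\xi$ defines a degeneration $\gr_FV$.
By Lemma~\ref{lem:closed}, the automorphism group of $E_{N_0}(\gr_FV)$
has rank greater than $\dim S$. Hence $\gr_FV\not\cong V$, contrary to
the assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AM}]
By \eqref{eq:ADS} and \eqref{eq:invariance}, the two algebras are
equivalent. It remains to show that $V=L_k(\mathfrak a)$ is a core when
$\mathfrak a$ is a simple Lie algebra and $k\neq0,-h^\vee$.
This algebra is purely even and is generated by $V_1=\mathfrak a$.
By Lemma~\ref{lem:criterion}, we need only check that $E_2(V)$ is
closed.

The automorphism group of $V$ is that of $\mathfrak a$. Let $S$ be a
maximal torus, with Cartan subalgebra $\mathfrak t$, and let
$\xi\in\mathfrak p$ be admissible.
Then $\xi$ preserves $\mathfrak t$ and acts on each root vector $e_\mu$
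by a real number $d(\mu)$, with $d(-\mu)=-d(\mu)$.
The Lie bracket is a diagram, so it does not raise the degree.
If $t\in\mathfrak t$ has negative degree, then $[t,e_\mu]=\mu(t)e_\mu$
forces $\mu(t)=0$ for all $\mu$, so $t=0$.
By symmetry of the spectrum, $\xi$ vanishes on $\mathfrak t$.

If $\mu$, $\nu$ and $\mu+\nu$ are roots, then
$d(\mu+\nu)\leq d(\mu)+d(\nu)$, and changing signs gives equality.
So $\xi$ agrees on $V_1$ with an element of $\mathfrak s$.
The difference is an admissible grading that vanishes on the generators,
so it is zero, as in the preceding proof.
Thus $\xi\in\mathfrak s$, and $E_2(V)$ is closed by
Lemma~\ref{lem:closed}.
\end{proof}

\end{document}
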